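\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\E}{\mathscr E}
\newcommand{\K}{\mathscr K}
\newcommand{\V}{\mathscr V}
\newcommand{\Bes}{B_{\infty,1}^1}
\newcommand{\ii}{\mathrm i}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Noncommuting operators and the Cauchy formula]
{Perturbations of pairs of noncommuting self-adjoint operators
and the Cauchy integral formula}
\author{Claude}
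\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov, Nazarov and Peller proved that if $f$ belongs to the Besov class
$\Bes(\R^2)$, then $f(A,B)$ depends on the pair of noncommuting self-adjoint
operators $(A,B)$ in a Lipschitz way in the Schatten--von Neumann norms $\bS_p$,
$1\le p\le2$, and that this fails for $p>2$. We give a short proof of their
theorem, with an explicit constant. It rests on the Cauchy formula in one
variable, the resolvent identity and the Cauchy--Schwarz inequality. It needs no
triple operator integrals, Haagerup-like tensor products or Hilbert transform.
A change of contour covers unbounded operators and unitary operators.
\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}
\label{In}

This paper is devoted to a short proof of a theorem of Aleksandrov, Nazarov and
Peller \cite{ANP} on perturbations of pairs of self-adjoint operators. Let $A$
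and $B$ be bounded self-adjoint operators, commuting or not, with spectral
measures $E_A$ and $E_B$. For a sufficiently regular function $f$ on $\R^2$
one puts
\begin{equation}
\label{doi}
f(A,B)\df\iint f(x,y)\,dE_A(x)\,dE_B(y).
\end{equation}
Thus the function $\varphi(x)\psi(y)$ is sent to the operator
$\varphi(A)\psi(B)$.

We begin with the known results. Peller \cite{Pe1}, \cite{Pe2} showed that
functions of class $\Bes(\R)$ are operator Lipschitz. The corresponding result
for commuting pairs and the class $\Bes(\R^2)$ is due to Aleksandrov, Peller,
Potapov and Sukochev \cite{APPS}. For noncommuting pairs the answer depends on
the norm. The main theorem of \cite{ANP} says that
\begin{equation}
\label{main}
\|f(A_1,B_1)-f(A_2,B_2)\|_{\bS_p}\le
C\|f\|_{\Bes}\big(\|A_1-A_2\|_{\bS_p}+\|B_1-B_2\|_{\bS_p}\big)
\end{equation}
for $1\le p\le2$, and that no such inequality is valid for $p>2$ or in the
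operator norm.

The proof of \eqref{main} in \cite{ANP} has several stages. Triple operator
integrals are estimated for integrands in the Haagerup tensor product. They are
then defined by duality for two new, Haagerup-like, tensor products. The divided
differences of $f$ are placed in these tensor products by means of a double
sampling series, whose matrix of coefficients is controlled by the discrete
Hilbert transform. Finally, the increment of $f$ is identified with a sum of two
triple operator integrals. The first stage was simplified by Aleksandrov and
Peller \cite{AP1}, following a suggestion of the referee of \cite{ANP}. In
\cite{AP2} they treated polynomials of contractions, for which the integrals
become finite sums; the estimates there are still of Haagerup-like type.
Unbounded operators were studied in \cite{AP3}. The recent commutator version of
\eqref{main} in \cite{Pe3} again relies on the double sampling series and on
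Haagerup-like tensor products.

Our approach is as follows. It is enough to consider entire functions $g$ of
exponential type. We apply the Cauchy formula {\it in the first variable only}
and regard $g(z,B)$ as a bounded operator coefficient. The resolvent identity
gives
\begin{equation}
\label{key}
g(A_1,B)-g(A_2,B)=\frac1{2\pi\ii}\int_\Gamma
(z-A_1)^{-1}(A_1-A_2)(z-A_2)^{-1}g(z,B)\,dz.
\end{equation}
This is a Riemann integral of a continuous function. Its norms in $\bS_1$ and in
$\bS_2$ are each estimated by one application of the Cauchy--Schwarz inequality,
and \eqref{main} follows with $C=2e$. In terms of divided differences, we replace
the double sampling series with the single integral
\begin{equation}
\label{dd}
\frac{g(x_1,y)-g(x_2,y)}{x_1-x_2}=
\frac1{2\pi\ii}\int_\Gamma\frac{g(z,y)\,dz}{(z-x_1)(z-x_2)},
\end{equation}
so that there is no matrix of coefficients to estimate.

The ingredients of this argument are not new. For functions of one operator,
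divided differences were represented through products of Cauchy kernels by
Arazy, Barton and Friedman \cite{ABF}. Square integrals of resolvents are the
basis of Kato's theory of smooth perturbations \cite{K}; see \cite{FP} for their
use in estimating $f(A_1)-f(A_2)$. Cauchy--Schwarz inequalities for transformers
$T\mapsto\int X_tTY_t\,d\mu(t)$ were developed by Joci\'c \cite{J}, and our
Theorem \ref{cs} can be read off from the more general results of \cite{JKL}.
We prove it directly, by checking two endpoints and interpolating, as is done in
\cite[Lemma 3.2]{AP1}. The reduction to functions of exponential type is the one
used in \cite{ANP}. What we add is the observation that formula \eqref{key}
reduces \eqref{main} to this elementary inequality.

The estimate of contour integrals is proved in \S~\ref{SvN}, and inequality
\eqref{main} is deduced from it in \S~\ref{Lip}. To make the proof of the theorem
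complete, we present in \S~\ref{neg} the counterexample of \cite{ANP} for $p>2$.
Unitary operators are considered in \S~\ref{unit}. The definitions and the
textbook facts that we use are listed in \S~\ref{prel}.

\section{\bf Preliminaries}
\label{prel}

{\bf 2.1. Besov classes.} For $\sigma>0$, let $\E_\sigma$ be the space of bounded
continuous functions on $\R^2$ whose Fourier transform is supported in the disk
$\{\xi:\|\xi\|\le\sigma\}$. By the Paley--Wiener--Schwartz theorem
(\cite{R}, Theorem 7.23 and Exercise 15 of Ch.~7), each $g\in\E_\sigma$ extends
to an entire function on $\C^2$, and
\begin{equation}
\label{PW}
|g(z,y)|\le e^{\sigma|\im z|}\|g\|_{L^\infty},\qquad z\in\C,\quad y\in\R.
\end{equation}
By Bernstein's inequality, the first partial derivatives of $g$ are bounded on
$\R^2$ by $\sigma\|g\|_{L^\infty}$.

Fix a nonnegative $C^\infty$ function $w$, supported in $[1/2,2]$, with
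$w(s)+w(s/2)=1$ on $[1,2]$. For a tempered distribution $f$ on $\R^2$ and
$n\in\Z$, let $f_n$ be obtained by multiplying the Fourier transform of $f$ by
$w(2^{-n}\|\xi\|)$. The homogeneous Besov class $\Bes(\R^2)$ consists of those
$f$ for which
$$
\|f\|_{\Bes}\df\sum_{n\in\Z}2^n\|f_n\|_{L^\infty}<\infty
\qquad\mbox{and}\qquad\nabla f=\sum_{n\in\Z}\nabla f_n.
$$
The last series converges uniformly by Bernstein's inequality. Hence
\begin{equation}
\label{LP}
f(x,y)=f(0,0)+\sum_{n\in\Z}\big(f_n(x,y)-f_n(0,0)\big),
\qquad f_n\in\E_{2^{n+1}}.
\end{equation}
In \S~\ref{neg} we also use the standard inclusion $\E_\sigma\subset\Bes(\R^2)$,
with $\|g\|_{\Bes}\le\const\sigma\|g\|_{L^\infty}$.

\medskip

{\bf 2.2. Schatten--von Neumann classes.} We use the inequalities
$\|XY\|_{\bS_p}\le\|X\|_{\bS_p}\|Y\|$ and
$$
|\trace(XY)|\le\|XY\|_{\bS_1}\le\|X\|_{\bS_2}\|Y\|_{\bS_2},
$$
as well as the Riesz--Thorin theorem for these classes: {\it a linear map that
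has norm at most $M$ both on $\bS_2$ and on $\bS_1$ has norm at most $M$ on
$\bS_p$ for $1\le p\le2$}. See \cite{S}, Ch.~2 and 3. By
$\|\cdot\|_{\bS_\infty}$ we mean the operator norm.

\medskip

{\bf 2.3. Functions of two operators.} Let $J$ be a compact interval or the unit
circle $\T$. We denote by $\V(J)$ the projective tensor product
$C(J)\hat\otimes C(J)$. This is the Banach space of functions on $J\times J$ of
the form
$$
f(x,y)=\sum_j\varphi_j(x)\psi_j(y),\qquad
\sum_j\|\varphi_j\|_{C(J)}\|\psi_j\|_{C(J)}<\infty,
$$
normed by the infimum of the last sum. If $A$ and $B$ are normal operators with
spectra in $J$, then for such $f$ the double operator integral \eqref{doi} is
simply
$$
f(A,B)=\sum_j\varphi_j(A)\psi_j(B),
$$
whichever representation of $f$ is chosen (see \cite{BS}). The reader may take
this as the definition. We will see in \S~\ref{Lip} that it applies to every
$f\in\Bes(\R^2)$. It is immediate that $\|f(A,B)\|\le\|f\|_{\V(J)}$ and that
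\begin{equation}
\label{adj}
f(A,B)^*=f^\sharp(B,A),\qquad\mbox{where}\quad
f^\sharp(x,y)\df\overline{f(y,x)}.
\end{equation}

\section{\bf Schatten--von Neumann estimates of contour integrals}
\label{SvN}

In this section $\Gamma$ is a finite union of oriented closed curves of class
$C^1$ in $\C$.

\begin{thm}
\label{cs}
Let $A_1$ and $A_2$ be normal operators with spectra in a compact set $J$
disjoint from $\Gamma$. Suppose that
\begin{equation}
\label{ker}
\frac1{2\pi}\int_\Gamma\frac{|dz|}{|z-x|^2}\le\sigma,\qquad x\in J.
\end{equation}
Let $F$ be a norm continuous operator function on $\Gamma$ with $\|F(z)\|\le M$,
and put
\begin{equation}
\label{K}
\K(T)\df\frac1{2\pi\ii}\int_\Gamma(z-A_1)^{-1}\,T\,(z-A_2)^{-1}F(z)\,dz.
\end{equation}
Then $\|\K(T)\|_{\bS_p}\le\sigma M\|T\|_{\bS_p}$ for all $T\in\bS_p$,
$1\le p\le2$.
\end{thm}

\Pf Write $R_j=R_j(z)=(z-A_j)^{-1}$ and $d\mu=|dz|/(2\pi)$. By \eqref{ker} and
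the spectral theorem, $\int R_j^*R_j\,d\mu=\int R_jR_j^*\,d\mu\le\sigma I$.
Taking traces, we find that for $X\in\bS_2$,
\begin{equation}
\label{sq}
\int\|R_jX\|_{\bS_2}^2\,d\mu\le\sigma\|X\|_{\bS_2}^2
\qquad\mbox{and}\qquad
\int\|XR_j\|_{\bS_2}^2\,d\mu\le\sigma\|X\|_{\bS_2}^2.
\end{equation}

Let $p=1$. The polar decomposition gives $T=XY$ with
$\|X\|_{\bS_2}^2=\|Y\|_{\bS_2}^2=\|T\|_{\bS_1}$. By the Cauchy--Schwarz
inequality and \eqref{sq},
$$
\|\K(T)\|_{\bS_1}\le M\int\|R_1X\|_{\bS_2}\|YR_2\|_{\bS_2}\,d\mu
\le\sigma M\|T\|_{\bS_1}.
$$

Let $p=2$. In the same way, for every $Q\in\bS_2$,
$$
\big|\trace\big(Q\K(T)\big)\big|
\le M\int\|QR_1\|_{\bS_2}\|TR_2\|_{\bS_2}\,d\mu
\le\sigma M\|Q\|_{\bS_2}\|T\|_{\bS_2},
$$
and so $\|\K(T)\|_{\bS_2}\le\sigma M\|T\|_{\bS_2}$. The Riesz--Thorin theorem
gives the remaining values of $p$. $\bl$

\section{\bf Lipschitz type estimates for $1\le p\le2$}
\label{Lip}

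In the next two theorems $1\le p\le2$, and $A_1$, $A_2$, $B_1$, $B_2$ are bounded
self-adjoint operators such that $A_1-A_2\in\bS_p$ and $B_1-B_2\in\bS_p$. We fix
an interval $J=[-L,L]$ that contains their spectra and consider the curve
$$
\Gamma_\sigma\df\{z\in\C:~\dist(z,J)=1/\sigma\},
$$
oriented counterclockwise. It consists of two segments and two semicircles.

\begin{thm}
\label{bern}
If $g\in\E_\sigma$, then $g\in\V(J)$ and
$$
\|g(A_1,B_1)-g(A_2,B_2)\|_{\bS_p}\le
e\sigma\|g\|_{L^\infty}\big(\|A_1-A_2\|_{\bS_p}+\|B_1-B_2\|_{\bS_p}\big).
$$
\end{thm}

\Pf We first check that $\Gamma_\sigma$ satisfies \eqref{ker}. Let $x\in J$.
Along the convex curve $\Gamma_\sigma$ we have
$d\arg(z-x)=h(z)|z-x|^{-2}|dz|$, where $h(z)$ is the distance from $x$ to the
tangent line at $z$. The curve encloses the open disk of radius $1/\sigma$
centered at $x$, and so $h\ge1/\sigma$. Since the total increment of the argument
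is $2\pi$, we obtain \eqref{ker}.

By the Cauchy formula,
\begin{equation}
\label{cauchy}
g(x,y)=\frac1{2\pi\ii}\int_{\Gamma_\sigma}(z-x)^{-1}g(z,y)\,dz,\qquad x,\,y\in J.
\end{equation}
The integrand is a function of $x$ times a function of $y$, and both factors
depend continuously on $z$ in the norm of $C(J)$. Thus the integral converges in
$\V(J)$, and
$$
g(A_j,B_1)=\frac1{2\pi\ii}\int_{\Gamma_\sigma}(z-A_j)^{-1}g(z,B_1)\,dz,
\qquad j=1,\,2.
$$
Subtracting and using the resolvent identity, we arrive at \eqref{key}, that is,
$$
g(A_1,B_1)-g(A_2,B_1)=\K(A_1-A_2)\qquad\mbox{with}\quad F(z)=g(z,B_1).
$$
By \eqref{PW}, $\|F(z)\|\le e\|g\|_{L^\infty}$ on $\Gamma_\sigma$. Theorem
\ref{cs} now gives
$$
\|g(A_1,B_1)-g(A_2,B_1)\|_{\bS_p}\le e\sigma\|g\|_{L^\infty}\|A_1-A_2\|_{\bS_p}.
$$
By \eqref{adj}, the adjoint of $g(A_2,B_1)-g(A_2,B_2)$ is
$g^\sharp(B_1,A_2)-g^\sharp(B_2,A_2)$. Since $g^\sharp\in\E_\sigma$, the
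inequality just proved bounds its norm by
$e\sigma\|g\|_{L^\infty}\|B_1-B_2\|_{\bS_p}$. It remains to add the two
estimates. $\bl$

\begin{thm}
\label{glav}
If $f\in\Bes(\R^2)$, then $f\in\V(J)$, the operator $f(A_1,B_1)-f(A_2,B_2)$
belongs to $\bS_p$, and
$$
\|f(A_1,B_1)-f(A_2,B_2)\|_{\bS_p}\le
2e\|f\|_{\Bes}\big(\|A_1-A_2\|_{\bS_p}+\|B_1-B_2\|_{\bS_p}\big).
$$
\end{thm}

\Pf We only have to justify the substitution of operators into the series
\eqref{LP}. Let $g\in\E_\sigma$. By \eqref{cauchy},
$$
g(x,y)-g(0,y)=\frac1{2\pi\ii}\int_{\Gamma_\sigma}
\Big(\frac1{z-x}-\frac1z\Big)g(z,y)\,dz,\qquad x,\,y\in J.
$$
The expression in parentheses has modulus at most $\min\{2\sigma,L\sigma^2\}$.
We use the first bound on the segments, whose total length is $4L$, and the
second on the semicircles, whose total length is $2\pi/\sigma$. It follows that
the norm of $g(x,y)-g(0,y)$ in $\V(J)$ is at most
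$e(4/\pi+1)L\sigma\|g\|_{L^\infty}$. Moreover,
$|g(0,y)-g(0,0)|\le L\sigma\|g\|_{L^\infty}$ on $J$ by Bernstein's inequality.
Therefore
$$
\|g-g(0,0)\|_{\V(J)}\le8L\sigma\|g\|_{L^\infty}.
$$
Taking $g=f_n$ and $\sigma=2^{n+1}$, we see that the series \eqref{LP} converges
absolutely in $\V(J)$. Hence $f\in\V(J)$ and
\begin{equation}
\label{sum}
f(A_1,B_1)-f(A_2,B_2)=\sum_{n\in\Z}\big(f_n(A_1,B_1)-f_n(A_2,B_2)\big)
\end{equation}
in the operator norm. Theorem \ref{bern}, applied to each term, shows that this
series converges absolutely in $\bS_p$ and gives the stated bound. $\bl$

\medskip

This completes the proof of \eqref{main}. Two extensions of \eqref{main} are
noted in \S~7 of \cite{ANP}. The argument above yields both.

\medskip

{\bf Remark 1.} For unbounded self-adjoint operators the increment of $f$ is
{\it defined} in \cite{ANP} by an integral formula. To cover this case, let
$\Gamma$ be the positively oriented boundary of the strip
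$\{|\im z|<1/\sigma\}$. Then \eqref{ker} holds, with equality, for all real $x$.
The proof of Theorem \ref{cs} applies unchanged to this contour and to unbounded
self-adjoint $A_1$ and $A_2$. The integral \eqref{K} is now understood in the
weak topology of $\bS_2$, and its convergence is contained in the estimate for
$p=2$. Thus we can define the increment of $g\in\E_\sigma$ in the first variable
by \eqref{key}, its increment in the second variable by passing to adjoints, and
the increment of $f$ by \eqref{sum}. The inequality of Theorem \ref{glav} follows
with the same constant.

This definition agrees with that of \cite{ANP}. The latter is also additive over
the pieces $f_n$, and for $g\in\E_\sigma$ it takes $g(A_1,B)-g(A_2,B)$ to be
$\K'(A_1-A_2)$, where
$$
\K'(T)=\iiint\frac{g(x_1,y)-g(x_2,y)}{x_1-x_2}
\,dE_{A_1}(x_1)\,T\,dE_{A_2}(x_2)\,dE_B(y).
$$
Formula \eqref{dd} remains valid for the boundary of the strip, because its
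integrand is $O(|z|^{-2})$. On the cube $[-L,L]^3$ it is an absolutely convergent
integral of elementary tensors. Hence $\K'(P_1TP_2)P=\K(P_1TP_2)P$, where $P_1$,
$P_2$, $P$ are the spectral projections of $A_1$, $A_2$, $B$ for $[-L,L]$, and
$F(z)=g(z,B)$. Both transformers are continuous on $\bS_2$, so letting
$L\to\infty$ gives $\K'=\K$. The second variable is symmetric.

\medskip

{\bf Remark 2.} The transformer $\K$ has norm at most $\sigma M$ on $\bS_1$ and
on $\bS_2$. Consequently, Theorems \ref{cs}, \ref{bern} and \ref{glav} hold, up
to a constant factor, in every symmetrically normed ideal that is an
interpolation space for this couple.

\section{\bf Failure of the estimate for $p>2$ and in the operator norm}
\label{neg}

The example in this section is taken from \S~8 of \cite{ANP}. We add only an
application of the uniform boundedness principle, which produces a single
function $f$.

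\begin{thm}
\label{no}
Let $2<p\le\infty$. There is a bounded function $f\in\Bes(\R^2)$, with Fourier
transform supported in $[-2\pi,2\pi]^2$, such that
$$
\sup\frac{\|f(A_1,B)-f(A_2,B)\|_{\bS_p}}{\|A_1-A_2\|_{\bS_p}}=\infty,
$$
where $A_1\ne A_2$ and $B$ range over self-adjoint operators of finite rank.
\end{thm}

\Pf Let $\mathscr X$ be the Banach space of bounded continuous functions with
Fourier transform supported in $[-2\pi,2\pi]^2$, with the supremum norm. By
Subsection 2.1, $\mathscr X\subset\Bes(\R^2)$.

Let $\{u_j\}_{j=1}^N$ and $\{v_k\}_{k=1}^N$ be the standard basis and the
orthonormal Fourier basis of $\C^N$, so that $|(v_k,u_j)|=N^{-1/2}$. Put
$$
A_1u_j=2j\,u_j,\qquad A_2=A_1+I,\qquad Bv_k=k\,v_k.
$$
Then $\|A_1-A_2\|_{\bS_p}=N^{1/p}$. The function
$\varphi(x)=(\sin\pi x)^2/(\pi x)^2$ equals $1$ at the origin and vanishes at the
other integers. Its Fourier transform is supported in $[-2\pi,2\pi]$, and
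$\sum_{m\in\Z}\varphi(x-m)=1$. Therefore the function
$$
g(x,y)\df\sqrt N\sum_{j,k=1}^N(u_j,v_k)\,\varphi(x-2j)\,\varphi(y-k)
$$
lies in the unit ball of $\mathscr X$. The eigenvalues of $A_2$ are odd, and so
$g(A_2,B)=0$. On the other hand,
$$
\big(g(A_1,B)v_k,u_j\big)=g(2j,k)\,(v_k,u_j)=N^{-1/2},\qquad1\le j,\,k\le N.
$$
Thus $g(A_1,B)$ has rank one and norm $N^{1/2}$. We conclude that the bounded
linear map
$$
f\mapsto N^{-1/p}\big(f(A_1,B)-f(A_2,B)\big)
$$
from $\mathscr X$ to $\bS_p$ has norm at least $N^{1/2-1/p}$. This tends to
infinity with $N$, and the uniform boundedness principle supplies $f$. $\bl$

\medskip

{\bf Remark.} As in \cite{ANP}, the perturbations can be made small. Multiply
$A_1$, $A_2$, $B$ by $\varepsilon$ and replace $g$ with
$\varepsilon g(x/\varepsilon,y/\varepsilon)$, where $\varepsilon$ is a power of
$2$ comparable to $N^{-1/4-1/(2p)}$. The Besov norm does not change. The
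perturbation has norm $\varepsilon N^{1/p}\to0$, while the increment has norm
$\varepsilon N^{1/2}\to\infty$.

\section{\bf The case of unitary operators}
\label{unit}

For a continuous function $f$ on $\T^2$ and $n\ge1$, define $f_n$ by multiplying
the Fourier coefficients $\hat f(j)$, $j\in\Z^2$, by $w(2^{-n}\|j\|)$. Define
$f_0$ by means of the multiplier $1-\sum_{n\ge1}w(2^{-n}\|j\|)$. Then $f_n$ is a
trigonometric polynomial of degree at most $2^{n+1}$ in each variable. The class
$\Bes(\T^2)$ is given by the condition
$\|f\|_{\Bes}\df\sum_{n\ge0}2^n\|f_n\|_{L^\infty}<\infty$. The following estimate
was obtained, with an unspecified constant, in \S~12 of \cite{ANP}.

\begin{thm}
\label{uni}
Let $f\in\Bes(\T^2)$ and $1\le p\le2$. If $U_1$, $U_2$, $V_1$, $V_2$ are unitary
and the differences $U_1-U_2$ and $V_1-V_2$ belong to $\bS_p$, then
$$
\|f(U_1,V_1)-f(U_2,V_2)\|_{\bS_p}\le
2e\|f\|_{\Bes}\big(\|U_1-U_2\|_{\bS_p}+\|V_1-V_2\|_{\bS_p}\big).
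$$
\end{thm}

\Pf Let $g$ be a trigonometric polynomial of degree at most $m$ in each variable,
$m\ge1$. Let $\Gamma$ be the positively oriented boundary of the annulus
$\{e^{-1/m}<|z|<e^{1/m}\}$. For $\tau\in\T$, apply the maximum principle to
$z^mg(z,\tau)$ inside $\T$ and to $z^{-m}g(z,\tau)$ outside $\T$. This gives
$|g(z,\tau)|\le e\|g\|_{L^\infty}$ for $z\in\Gamma$. Furthermore,
$$
\frac1{2\pi}\int_\Gamma\frac{|dz|}{|z-\zeta|^2}
=\sum_{r=e^{\pm1/m}}\frac r{|r^2-1|}=\frac1{\sinh(1/m)}\le m,\qquad\zeta\in\T.
$$
The Cauchy formula for the annulus and Theorem \ref{cs} now yield, exactly as in
the proof of Theorem \ref{bern},
$$
\|g(U_1,V_1)-g(U_2,V_2)\|_{\bS_p}\le
em\|g\|_{L^\infty}\big(\|U_1-U_2\|_{\bS_p}+\|V_1-V_2\|_{\bS_p}\big).
$$
Expanding $g$ in powers of the first variable, we also see that
$\|g\|_{\V(\T)}\le(2m+1)\|g\|_{L^\infty}$. Hence $f=\sum_{n\ge0}f_n$ in $\V(\T)$,
and it remains to sum the estimates for $g=f_n$ and $m=2^{n+1}$. $\bl$

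\end{document}
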